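# Exact timescales and long memory in random neural networks with heterogeneous self-couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neurons in one cortical circuit fluctuate on very different timescales, and random networks with heterogeneous self-couplings reproduce this diversity. The analytical theory of their slow units has relied on a colored noise approximation for a probe that does not act back on the network. Here we remove both restrictions. For a broad class of Gaussian inputs, we determine the logarithm of the timescale of a unit with self-coupling $s$ up to an error $o(s)$. We then derive the long-time decay of the population autocorrelation in stationary chaotic states of the full mean-field equations, with the feedback of all slow units included. Gaussian self-couplings produce a power law, and lognormal self-couplings a decay slower than every power, although the linear feedback stays strictly subcritical.

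## I. Introduction

Intrinsic neural timescales differ between cortical areas [1] and, by orders of magnitude, between neurons of the same area [2,3]. Stern, Istrate and Mazzucato [4] proposed that this diversity reflects neural assemblies of unequal strength. Building on the random networks of Refs. [5,6], they represented each assembly by a rate unit with its own self-coupling $s$. Units with large $s$ are bistable and rarely switch. For one such probe in a fast network, the unified colored noise approximation [7] gave the mean switching time

$$
\log\langle T\rangle\sim\frac{\tau_1+1}{2D}\,[s^2-s\log s], \tag{1}
$$

where $\tau_1$ is the correlation time of the input and $D$ its integrated autocorrelation.

Two questions remain. The approximation is uncontrolled and was designed for exponentially correlated noise, so the true growth of the timescale is unknown. Moreover, when the self-couplings are unbounded, arbitrarily slow units contribute to the field that drives them, and they cannot be treated as probes.

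We address both questions analytically. We first obtain the exact terms of order $s^2$, $s\log s$ and $s$ in the logarithm of the timescale. We then show that the tail of the self-coupling distribution determines the tail of the self-consistent autocorrelation. For the lognormal networks studied in Ref. [4], this implies $D=\infty$, so Eq. (1) cannot describe their units, while our expansion still applies.

## II. Mean field of a network with heterogeneous self-couplings

The network of Ref. [4] is $\dot x_i=-x_i+s_i\tanh x_i+g\sum_jJ_{ij}\tanh x_j$. The $J_{ij}$ are independent centered Gaussians of variance $1/N$, and the $s_i$ have distribution $P$. We start from its mean-field equations for $N\to\infty$,

$$
\dot x_s=-x_s+s\tanh x_s+\eta(t), \tag{2}
$$

where $\eta$ is a centered stationary Gaussian process with covariance

$$
R(t)=g^2C(t),\qquad C(t)=\int C_s(t)\,dP(s),\qquad C_s(t)=\langle\tanh x_s(0)\tanh x_s(t)\rangle . \tag{3}
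$$

By a *chaotic state* we mean a nonzero stationary solution of (2) and (3) for which $R\ge0$ and $R$ has a spectral density, $R(t)=\int e^{i\omega t}S(\omega)\,d\omega$. The last condition excludes frozen and periodic components. It implies that $\bar R(t)=\sup_{u\ge t}R(u)$ tends to zero, but imposes no rate.

Our single-unit results do not need self-consistency. We call a centered stationary Gaussian field *regular* if $R\ge0$, $R(0)-R(t)=O(|t|)$, and it has a spectral density bounded below by a positive constant near $\omega=0$. Exponentially correlated noise is regular. So is every chaotic state, provided that $P$ has a finite mean and has $0$ in its support (Appendix E). All fields below are regular.

We define the filtered field and two of its parameters,

$$
y(t)=\int_0^\infty e^{-u}\eta(t-u)\,du,\qquad
\Delta=\langle y^2\rangle=\int_0^\infty e^{-t}R(t)\,dt,\qquad
\lambda=\frac{\langle\dot y^2\rangle}{\Delta}=\frac{R(0)}{\Delta}-1 . \tag{4}
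$$

The correlation $\rho(t)=\langle y(0)y(t)\rangle/\Delta$ is twice continuously differentiable, with $\rho''(0)=-\lambda$. Writing $x=y+v$ turns (2) into

$$
\dot v=-v+s\tanh(y+v). \tag{5}
$$

Stationary solutions therefore satisfy $|v|\le|s|$.

We will use two properties of a single unit. Below, $c$ denotes positive constants, and no constant depends on $s$ or on the time arguments.

*Loss of memory.* Let $F_s=\tanh x_s(0)$ for the stationary solution. Let $F_{s,L}$ be the same quantity for the solution started from $x(-L)=0$. It is an odd, increasing functional of $\eta$ on $[-L,0]$. Fix $\delta\in(0,1)$ and put $L_s=\exp[(1+\delta)\max(s,0)^2/2\Delta]$. Appendix C shows that, for every $K$,

$$
\langle|F_s-F_{s,L}|\rangle=O(L^{-K})\qquad\text{for }L\ge L_s . \tag{6}
$$

In particular, the stationary solution is unique. Gaussian comparison (Appendix A) then gives $C_s\ge0$.

*Static susceptibility.* Let $\mu_{s,L}(a)=\langle F_{s,L}(\eta+a)\rangle$ be the mean response to a constant input. For all $s$ and $L\ge1$ we have $\mu'_{s,L}=O(\sqrt L)$. Appendix D shows that for large $s$ and $L\le e^{s^2/\Delta}$,

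$$
\mu'_{s,L}(a)\le s^8\qquad(|a|\le1), \tag{7}
$$

and consequently

$$
C_s(t)\le3s^8\sqrt{\bar R(t-L)}+2\langle|F_s-F_{s,L}|\rangle\qquad(t\ge L). \tag{8}
$$

## III. Timescales of strongly self-coupled units

Let $T_s$ be the first time at which $x_s$ reaches modulus $s/2$ with the sign opposite to that of $x_s(0)$. As in Ref. [4], let $\tau_s$ be the half width at half maximum of $C_s$.

**Result 1.** *Let $\eta$ be regular, with $R(t)=O((\log t)^{-9})$. As $s\to\infty$, both $\log\langle T_s\rangle$ and $\log\tau_s$ equal*

$$
\frac1{2\Delta}\left[s^2-\frac s2\log\frac{16\pi s}{\lambda}\right]+o(s). \tag{9}
$$

For $R(t)=(D/\tau_1)e^{-|t|/\tau_1}$, we have $\Delta=D/(1+\tau_1)$ and $\lambda=1/\tau_1$. In this case Eq. (1) has the correct leading term, but its second term is too large by a factor of two. For a general field, the leading term is set by the Laplace transform $\Delta$, which is finite even when $D$ is not.

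To derive (9), we describe the lower well by $z=e^{-2(v+s)}$. Equation (5) becomes, exactly,

$$
\dot z=-z\log z-\frac{f(t)}{1+e^{2x}},\qquad f=4s\,e^{2(y-s)} . \tag{10}
$$

The well corresponds to $z\simeq1$. A brief excursion of $y$ drives $z$ toward zero if $\int f\,dt$ exceeds one. For an excursion of shape $u-\lambda st^2/2$, this integral equals one at the height

$$
u_s=s-\frac14\log\frac{16\pi s}{\lambda}. \tag{11}
$$

Appendix B proves that this threshold is sharp. For every regular field and every small $\varepsilon>0$, the following statements hold.

(a) Let $A$ be the event that the solution of (5) with $v(-s)=-s-1$ satisfies $x\ge s/2$ throughout $[2,s^3]$. For large $s$ and $0\le b\le s/10$,

$$
\Pr(y-b\in A)\ge\tfrac12\Pr\big(y(0)\ge u_s+\varepsilon+2b\big). \tag{12}
$$

(b) Let $t_-=\exp[(u_s-2\varepsilon)^2/2\Delta]$. As $s\to\infty$, the probability that $x_s$ vanishes somewhere in $[0,t_-]$ tends to zero, and $C_s\to1$ uniformly on this interval.

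Statement (b) gives the lower bounds in Result 1. For the upper bounds, put $t_+=\exp[(u_s+(4+\sqrt\Delta)\varepsilon)^2/2\Delta]$. For $t\ge t_+$, place $n\ge t/3\ell$ translates of the window of $A$ in $[0,t-1]$, separated by $\ell=\exp(\varepsilon\sqrt{\log t})$. Covariances of $y$ between different windows are at most $q=O((\log t)^{-2})$.

Equation (12) with $b=\varepsilon$ gives $n\Pr(y-\varepsilon\in A)\ge3\log t$. By the decoupling inequality (A1), the probability that no translate of $A$ occurs is then $O(t^{-3})$. Any occurrence forces $x_s\ge s/2$, because solutions of (5) preserve their order. Applying the same argument to $-y$ gives $\Pr(T_s>t)=O(t^{-3})$, and hence $\langle T_s\rangle\le t_++1$.

Now take $L=2t_+$. With probability tending to one, a translate of $A$ occurs inside $[-L/2,-1]$. It erases the initial condition, and Eq. (C2) gives $\langle|F_s-F_{s,L}|\rangle\to0$. Since $\bar R(L)=O(s^{-18})$, Eq. (8) yields $C_s(2L)\to0$. Thus $\tau_s\le4t_+$. Expanding $u_s^2$ and letting $\varepsilon\to0$ proves Result 1.

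## IV. Long memory of the reservoir

We now impose self-consistency. Let $\psi(s)=-\log P((s,\infty))$. We assume that $P$ has a finite mean and has $0$ in its support, and that $\psi$ is finite and regularly varying, with

$$
\frac{\psi(s)}{\log s}\to\infty,\qquad\frac{\psi(s)}{s^2}\to\frac1{2\sigma^2},\qquad 0<\sigma\le\infty . \tag{13}
$$

This includes Gaussian, exponential, gamma and lognormal distributions.

**Result 2.** *In every chaotic state of such a network,*

$$
\log C(t)\sim-\psi\big(\sqrt{2\Delta\log t}\,\big)\qquad(t\to\infty). \tag{14}
$$

*In particular, Result 1 applies to the network's own units.*

Three examples follow.

| Self-couplings | Asymptotic form of $\log C(t)$ |
|---|---|
| Gaussian, variance $\sigma^2$ | $-(\Delta/\sigma^2)\log t$ |
| Exponential, mean $s_0$ | $-\sqrt{2\Delta\log t}/s_0$ |
| Lognormal, $\operatorname{Var}\log s=\sigma_0^2$ | $-(\log\log t)^2/8\sigma_0^2$ |

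The lower bound counts the units that have not yet switched. The upper bound is harder, because fast units relay the slow signal and could amplify it without limit. We first show that the gain of this feedback is strictly below one, and then use this gap to bound $C$.

Set $Q(t)=\exp[-\psi(\sqrt{2\Delta\log t})]$ and $\alpha=\Delta/\sigma^2$. Then $Q(t)=t^{-\alpha+o(1)}$, and $Q$ decays faster than every power of $\log t$. In this section, inequalities hold at large times. The symbol $\varepsilon$ denotes positive numbers that may change from line to line and can be made arbitrarily small by choosing $\delta$ small.

Regular variation and Hölder's inequality give

$$
\int_{L_s>T^{1-\delta}}s^{16}\,dP\le Q(T)^{1-\varepsilon}. \tag{15}
$$

Call a unit *frozen at scale $T$* if $s>(1+\delta)\sqrt{2\Delta\log T}$. These units have total mass at least $Q(T)^{1+\varepsilon}$. By statement (b), they satisfy $C_s\ge1/2$ on $[-T,T]$. Since every $C_s$ is nonnegative,

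$$
C(t)\ge Q(T)^{1+\varepsilon}\qquad(|t|\le T). \tag{16}
$$

This is the lower bound in (14).

### A. The feedback gain

Let $\nu(d\omega)=S(\omega)d\omega$. We use the Wiener chaos expansion of $F_s$ [8], which contains only odd orders. With a suitable normalization, its kernels $f_{s,n}$ have the following property. If $\eta$ and $\tilde\eta$ are jointly Gaussian copies of the field with cross spectrum $b(\omega)S(\omega)$, where $|b|\le1$, then

$$
\langle F_s(\eta)F_s(\tilde\eta)\rangle=\sum_{n\ \rm odd}\int\prod_{i=1}^nb(\omega_i)\,|f_{s,n}|^2\,d\nu^{\otimes n}. \tag{17}
$$

The choice $b=e^{i\omega t}$ gives $C_s(t)$.

We measure the power below frequency $1/T$ by

$$
m(T)=\int e^{-T|\omega|}d\nu=(R*p_T)(0),\qquad p_T(t)=\frac{T}{\pi(T^2+t^2)} .
$$

This function decreases continuously to zero. We have $m(T)\ge c/T$, and (16) gives $m(T)\ge Q(T)^{1+\varepsilon}$. Since $R\ge0$, $p_{T/2}\le2p_T$ and $|p_T'|\le p_T/T$, we also have

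$$
m(T/2)\le2m(T),\qquad(R*p_T)(u)\ge e^{-|u|/T}m(T). \tag{18}
$$

The linear gain of a unit and the gap of the network at scale $T$ are

$$
\Lambda_s(T)=\frac1{m(T)}\int e^{-T|\omega|}|f_{s,1}|^2d\nu,\qquad\gamma(T)=1-g^2\!\int\Lambda_s(T)\,dP .
$$

Self-consistency, Eq. (3), then gives

$$
\gamma(T)m(T)=g^2\!\int dP\sum_{n\ge3}\int e^{-T|\omega_1+\dots+\omega_n|}\,|f_{s,n}|^2\,d\nu^{\otimes n}. \tag{19}
$$

For $s$ near zero, $|f_{s,3}|\ge c$ on $[-1,1]^3$ (Appendix E). Keep only these terms in (19). The inequality $|\sum\omega_i|\le\sum|\omega_i|$ and the lower bound on $S$ near zero give, respectively,

$$
\gamma(T)\ge c\,m(T)^2,\qquad\gamma(T)m(T)\ge c/T . \tag{20}
$$

### B. The gap stays open

We claim that $\gamma(T)$ converges to a limit $\gamma_\infty>0$.

For each $s$, take $L=\max(L_s,T^\delta)$. The linear part of $F_{s,L}$ is $\int_{-L}^0k(u)\eta(u)\,du$, where $k(u)=\langle\delta F_{s,L}/\delta\eta(u)\rangle\ge0$. Its total weight is $\chi=\int k=\mu'_{s,L}(0)$. Positivity of $k$ implies

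$$
0\le\chi^2-|\hat k(\omega)|^2\le\chi^2\min(1,L^2\omega^2).
$$

By (18), the mean of $\omega^2$ under the probability measure $e^{-T|\omega|}\nu/m(T)$ is $O(T^{-2})$. Replacing $F_s$ by $F_{s,L}$ changes $\sqrt{\Lambda_s}$ by at most $\|F_s-F_{s,L}\|_2/\sqrt m$. By (6), this is smaller than any inverse power of $L$. Therefore, for $T\le T'\le2T$,

$$
\Lambda_s(T')=\chi^2+O\big(\chi^2\min(1,L^2/T^2)+T^{-2}\big). \tag{21}
$$

We use $\chi^2=O(T^\delta)$ when $L_s\le T^\delta$, and (7) otherwise. This gives

$$
|\gamma(T')-\gamma(T)|=O\left(T^{3\delta-2}+\int_{L_s>T^\delta}s^{16}\min(1,L_s^2/T^2)\,dP\right).
$$

If $\alpha>0$, choose $0<\beta<\min(\alpha,2)$. For small $\delta$ the integral $\int_{s>0}s^{16}L_s^\beta\,dP$ is finite, so the right side is $O(T^{-\beta})$. If $\alpha=0$, splitting the integral at $L_s=T^{1-\delta}$ and using (15) bounds the right side by $Q(T)^{1-\varepsilon}$.

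Both bounds can be summed over the scales $2^jT$. In the second case we use $Q(T)^\varepsilon\le(\log T)^{-2}$. Hence $\gamma_\infty$ exists, and

$$
|\gamma(T)-\gamma_\infty|\le
\begin{cases}T^{-\beta}\ \text{ for some }\beta>1,&\alpha>1,\\[2pt] Q(T)^{1-\varepsilon},&\alpha\le1.\end{cases} \tag{22}
$$

Suppose that $\gamma_\infty=0$. For $\alpha>1$, Eq. (22) contradicts the second inequality in (20).

For $\alpha\le1$, the first inequality in (20) gives $m\le Q^{1/2-\varepsilon}$, and so $\gamma m\le Q^{3/2-\varepsilon}$. On the other hand, unit $s$ contributes $(C_s*p_T)(0)-\Lambda_sm\ge0$ to the integral in (19). A frozen unit has $(C_s*p_T)(0)\ge1/4$, and $\Lambda_s=O(s^{16})$ by (21). Restricting (19) to the frozen units and using (15), we obtain

$$
\gamma m\ge Q^{1+\varepsilon}-m\,Q^{1-\varepsilon}\ge\tfrac12Q^{1+\varepsilon}.
$$

The two bounds on $\gamma m$ are incompatible. Thus $\gamma_\infty>0$.

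### C. Decay of the autocorrelation

Fix a small $\kappa>0$. For large $t$, set $\ell=t^{1-\delta}$ and $q=\bar R(t-\ell)$. Let $T$ be the largest number not exceeding $\ell$ for which $m(T)\ge q/\kappa$, and put $L=\kappa T$. Note that $T\to\infty$ as $t\to\infty$.

Consider first the units with $L_s\le L$. Up to an error $O(L^{-K})$, their values at times $0$ and $t$ are increasing functionals of $\eta$ on two windows of length $L$. All covariances between these windows are at most $q$.

We compare the windows with two copies of the field on $[-L,0]$ whose cross spectrum is $re^{-T|\omega|}S(\omega)$, where

$$
r=e^\kappa q/m(T)\le\kappa e^\kappa<1 .
$$

By (18), all covariances between these copies are at least $q$. Gaussian comparison, followed by (17), (19) and $\sum|\omega_i|\ge|\sum\omega_i|$, gives

$$
\begin{aligned}
g^2\!\int_{L_s\le L}C_s(t)\,dP&\le r\,[1-\gamma(T)]\,m(T)+r^3\gamma(T)\,m(T)+O(L^{-K})\\
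&\le(1-\gamma_\infty/2)\,q+O(L^{-K}),
\end{aligned}
$$

provided that $\kappa$ is small enough.

There are two cases for the remaining terms. If $T=\ell$, the other units and the error $O(L^{-K})$ together contribute at most $Q(t)^{1-\varepsilon}$.

If $T<\ell$, then $q=\kappa m(T)$. Hence $q\ge c/T$ and $q\ge Q(T)^{1+\varepsilon}$, and in particular $L^{-K}=o(q)$. For units with $L<L_s\le\ell$, we apply (8) with window $L_s$. By (15), their total contribution is at most $\sqrt q\,Q(T)^{1-\varepsilon}+O(L^{-K})=o(q)$. Units with $L_s>\ell$ contribute at most $Q(t)^{1-\varepsilon}$.

In both cases,

$$
R(t)\le(1-\gamma_\infty/4)\,\bar R(t-t^{1-\delta})+Q(t)^{1-\varepsilon}.
$$

The right side is nonincreasing at large $t$, so it also bounds $\bar R(t)$. We can iterate $\lfloor t^\delta/2\rfloor$ times without leaving $[t/2,t]$, which yields

$$
\bar R(t)\le R(0)\,(1-\gamma_\infty/4)^{\lfloor t^\delta/2\rfloor}+\frac4{\gamma_\infty}Q(t/2)^{1-\varepsilon}.
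$$

Together with (16), this proves Result 2.

## V. Discussion

A single number, the variance $\Delta$ of the filtered mean field, controls the leading growth of single-unit timescales and the decay of the population autocorrelation. For Gaussian self-couplings, $C(t)=t^{-\alpha+o(1)}$ with $\alpha=\Delta/\sigma^2<g^2/\sigma^2$. Whenever $\alpha<1$, the power below frequency $1/T$ is $m(T)=T^{-\alpha+o(1)}$, which is the scaling of $1/f^{1-\alpha}$ noise. For lognormal self-couplings, the leading behavior of $\log C$ does not depend on $g$. Since $\gamma_\infty>0$, none of this long memory comes from a marginal linear feedback.

The model, the bistable switching picture and the quadratic growth of $\log\langle T\rangle$ are due to Ref. [4]. Vinci and Mattia [9] obtained exact escape results for a related rate model, with exponentially correlated input inside the nonlinearity and matched time constants. Zenari et al. [10] derived effective self-couplings from degree heterogeneity and estimated their timescales using bistable units driven by white noise. Corrections to the Arrhenius law caused by long memory have been studied for Gaussian processes [11]. To our knowledge, neither the expansion (9) nor the self-consistent law (14) was previously known.

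It is a classical idea that a broad distribution of barriers produces slow relaxation and $1/f$ noise [12,13]. Here the activated units also generate their own noise, and Section IV shows that the superposition exponent survives this feedback. Several of our tools are borrowed. Exponential integrals of Gaussian fields, as in (10), were analyzed by Liu [14]. Inequality (A1) and the argument for (8) are forms of sprinkled decoupling [15]. Appendix C uses a reflection coupling [16], and Appendix D follows the idea of Russo's pivotal formula [17].

Result 1 is unconditional for the stated class of fields. Result 2 describes any chaotic state of the mean-field equations. We have not proved for which $g$ and $P$ such a state exists, or that a finite network approaches it. The evidence for this is numerical [4]. Both results are asymptotic, and the limit $N\to\infty$ is taken first. The cutoff imposed by the largest self-coupling of a finite network remains to be determined.

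## Appendix A: Gaussian tools

We use two standard facts [18]. The mean number of upcrossings of a level $u$ by $y$ per unit time is $(\sqrt\lambda/2\pi)e^{-u^2/2\Delta}$ (Rice's formula). Also, since $R(0)-R(t)=O(|t|)$, the Hölder norm of order $1/3$ of $\eta$ on a bounded interval has a Gaussian tail. The same then holds for the $C^{1,1/3}$ norm of $y$.

*Comparison* [19]. Split a centered Gaussian vector into blocks $X_1,\dots,X_n$. Let the functions $H_k$ be bounded, nonnegative, and either all increasing or all decreasing. If covariances between blocks are raised while those within blocks are kept fixed, then $\langle\prod H_k(X_k)\rangle$ does not decrease. For $n=2$ the sign condition is unnecessary. Discretization and monotone limits extend this to the path functionals and events used here.

*Decoupling.* Let $A$ be a closed increasing event determined by $y$ on a bounded window. Take $n$ translates whose windows have mutual covariances at most $q$. For $b>0$,

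$$
\Pr(\text{no translate occurs})\le(n+1)e^{-b^2/8q}+e^{-n\Pr(y-b\in A)} . \tag{A1}
$$

To see this, add $\sqrt q\,Z_k-b/2$ to $y$ on window $k$, with independent standard Gaussians $Z_k$. All these shifts are nonpositive outside an event of probability at most $ne^{-b^2/8q}$. By comparison, the probability that no shifted window lies in $A$ can only increase if we instead use independent copies of $y$ with a common shift $\sqrt q\,Z-b/2$. That shift exceeds $-b$ outside an event of probability at most $e^{-b^2/8q}$, and (A1) follows.

*Independent coordinates.* Choose $h\ge0$ that is positive on $[-3,3]$, satisfies $h(t)=O(e^{-\sqrt{|t|}})$, and has Fourier support in a small interval around zero. The squared Fourier transform of a narrow, even, nonnegative Gevrey bump has these properties. Scale $h$ so that $|\hat h|^2/2\pi\le S$.

By Poisson summation, $\sum_jh(t-j)$ is a constant $h_0>0$. For independent standard Gaussians $\xi_j$, the process $\sum_j\xi_jh(t-j)$ is stationary with spectral density $|\hat h|^2/2\pi$. We may therefore write

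$$
\eta(t)=\sum_{j\in\mathbb Z}\xi_jh(t-j)+\zeta(t), \tag{A2}
$$

where $\zeta$ is an independent stationary Gaussian process.

*Small shifts.* Let $H$, with $|H|\le1$, be an increasing functional of $\eta$ or of $y$ on an interval of length at most $L$, where $L\ge1$. Adding $b$ to each $\xi_j$ within distance two of the interval raises both fields there by at least $cb$. It changes the law of the $\xi_j$ by $O(b\sqrt L)$ in total variation. Hence

$$
\langle H(\eta+a')-H(\eta+a)\rangle=O\big((a'-a)\sqrt L\big)\qquad(a'>a). \tag{A3}
$$

By monotonicity, any perturbation of size at most $d$ on the interval, even a random one, changes $H$ by $O(d\sqrt L)$ in mean absolute value.

*Merging.* Let $s\ge0$. Consider two solutions $x,\tilde x$ started at deterministic times in $[-L,0]$, from $x=0$ or from $v=\pm(s+1)$. Let $E$ be the event that they are within distance $d$ at some time $t\le-1$. Then

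$$
\big\langle|\tanh x(0)-\tanh\tilde x(0)|\,\mathbf 1_E\big\rangle=O\big((s+1)d\sqrt L\big). \tag{A4}
$$

Indeed, an extra input $(s+1)d$ closes a gap of size at most $d$ at a speed of at least $d$. On $E$, either solution with this extra input therefore ends above the other. Equation (A3) now gives (A4).

*Settling.* For large $s$, an integer $u$ and $W\ge2$, each of these solutions satisfies

$$
\Pr\big(|x|<1\text{ on }[u,u+W]\big)=O(e^{-csW}). \tag{A5}
$$

The same holds for the stationary solution, which is a monotone limit of them (Appendix C). To prove (A5), fix all variables in (A2) except $\xi_u$. Suppose that two values $\xi<\xi'$ both produce the event. The difference $d\ge0$ of the two solutions obeys $\dot d\ge csd+(\xi'-\xi)h(t-u)$, and $d<2$. This forces $\xi'-\xi=O(e^{-csW})$.

Finally, suppose that $|\eta|\le s/5$ on an interval and $|x|\ge1$ at its start. Since $\tanh1-1/5>0.56$, Eq. (2) shows that $x$ keeps its sign on the interval and satisfies $|x|\ge s/2$ after three time units.

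## Appendix B: The switching threshold

*Proof of (a).* Write $y(t)=y(0)\rho(t)+Y(t)$. The residual $Y$ is independent of $y(0)$, and $Y(0)=0$. With probability at least $1/2$, we have $|Y|+|\dot Y|\le s^{1/4}$ on $[-s,s^3]$. Since $A$ is increasing and $\rho\ge0$, it suffices to show on this event that $y-b\in A$ when $y(0)=u_s+\varepsilon+2b$.

Choose $M$ with $e^{2\varepsilon}\operatorname{erf}(M\sqrt\lambda)>1+e^{-2M}$, and let $I=[-M/\sqrt s,M/\sqrt s]$. The bound $\rho\ge1-\lambda t^2/2$ gives

$$
y-b\ge u_s+\varepsilon-\lambda st^2/2-o(1)\quad\text{on }I .
$$

For this drive, $\int_If\ge e^{2\varepsilon}\operatorname{erf}(M\sqrt\lambda)-o(1)$. At the start of $I$ we have $z\le1+o(1)$, and always $-z\log z\le1/e$. If $x\le-M$ held throughout $I$, Eq. (10) would make $z$ negative. So $x>-M$ at some time in $I$.

The input to (2) is $y(0)(\rho+\dot\rho)+Y+\dot Y-b$. For $|t|\le2M/\sqrt s$ it is at least $s-o(s)$. Hence $\dot x\ge cs$ while $-M\le x\le3$, and $x\ge3$ by time $2M/\sqrt s$.

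Afterwards the input stays above $-s/5$, because $\rho+\dot\rho=\langle\eta(t)y(0)\rangle/\Delta\ge0$. Thus $\dot x\ge-x+3s/4$, and $x\ge s/2$ on $[2,s^3]$.

*Proof of (b).* With probability tending to one, $|\eta|\le s/5$ on $[-s,0]$. Settling then gives $|x_s|\ge s/2$ on $[-s+6,0]$, again with probability tending to one. By symmetry we may consider the lower well, where (5) gives $z(0)=1-o(1)$.

Define $\theta$ by $1-3\theta=e^{-\varepsilon}$, and choose $W$ so that $e^{-\varepsilon}/(1-e^{-\theta W})<1-2\theta$. With probability tending to one, the following hold on $[-3W,t_-+3W]$:

1. $y\le u_s-\varepsilon$ and $|\dot y|\le s^2$.
2. At each $t_0\in s^{-2}\mathbb Z$ with $y(t_0)\ge s-\log s-1$, the residual $y(t_0+t)-y(t_0)\rho(t)$ has $C^{1,1/3}$ norm at most $s^{7/12}$ on $[-2W,2W]$.

The first property follows from Rice's formula and Gaussian tails. Since the residual is independent of $y(t_0)$, the second fails with probability at most

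$$
O(s^2t_-)\exp\big[-(s-\log s-1)^2/2\Delta-cs^{7/6}\big]\to0 .
$$

Let $J\subset[-W,t_-]$ be an interval of length $W$. If $y\le s-\log s$ on $J$, then $\int_Jf=O(1/s)$. Otherwise there is a point $t_0$ as in property 2 within $s^{-2}$ of $J$.

Fix a small $r>0$ such that $-\rho''\ge(1-\varepsilon/2)\lambda$ on $[-r,r]$. Since $\rho(t)<1$ for $t\ne0$, we have $y(t_0+t)\le(1-c)s$ for $r\le|t|\le2W$. On $[t_0-r,t_0+r]$, the field therefore has an interior maximum $t_*$. Taylor's formula and the inequality $s^{7/12}|t|^{4/3}\le s^{-1/12}(1+st^2)$ give, on that interval,

$$
y(t_*+t)\le u_s-\varepsilon-(1-\varepsilon)\lambda st^2/2+o(1).
$$

Hence, in both cases, $\int_Jf\le e^{-2\varepsilon}(1-\varepsilon)^{-1/2}+o(1)\le e^{-\varepsilon}$.

We have $z\le1$ and $-z\log z\ge z(1-z)$. As long as $z\ge\theta$, Eq. (10) therefore gives

$$
1-z(t)\le o(1)+\int_0^te^{-\theta(t-u)}f(u)\,du\le1-2\theta+o(1).
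$$

So $z$ cannot fall to $\theta$ before $t_-$. It follows that $x_s=y-s-\frac12\log z\le-\frac14\log s+O(1)<0$ on $[0,t_-]$. By stationarity, $\Pr(|x_s(t)|\ge s/2)\to1$ uniformly in $t$, and hence $C_s\to1$ uniformly on $[0,t_-]$.

## Appendix C: Loss of memory

For $s\le0$, solutions of (2) contract at a rate of at least one, and $\langle|x_s|\rangle\le\langle|\eta|\rangle$. This proves (6) in that case.

For $s>0$, the strip $|v|\le s+1$ is forward invariant. Let $x^\pm_u$ be the solutions started from $v(u)=\pm(s+1)$. Put $F_u^\pm=\tanh x_u^\pm(0)$ and $G_u=F_u^+-F_u^-$. The intervals $[F_u^-,F_u^+]$ shrink as $u$ decreases, and the monotone limit of $x_u^+$ as $u\to-\infty$ is a stationary solution.

If $|y(-L)|\le L$, the solution defining $F_{s,L}$ lies in the strip by time $-L/2$. Thus

$$
\langle|F_s-F_{s,L}|\rangle\le\langle G_{-L/2}\rangle+O(e^{-cL^2}). \tag{C1}
$$

For large $s$, suppose that a translate of $A$ occurs inside $[-L/2,-1]$. Both extremal solutions then stay above $s/2$ for a time $s^3-2$, during which they contract at a rate of at least $1/2$. By (A4),

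$$
\langle|F_s-F_{s,L}|\rangle\le2\Pr(\text{no such translate})+O\big(s^2e^{-s^3/2}\sqrt L+e^{-cL^2}\big). \tag{C2}
$$

It suffices to prove (6) for large $L$. We distinguish two ranges of $s$, with a small constant $c_0$ fixed by the second range.

*The range $s^2>c_0\log L$.* Apply (A1) with $b=\delta s/20$ to $n\ge L/5s^4$ windows separated by $s^4$. Their mutual covariance $q$ tends to zero, so the first term in (A1) is $O(L^{-K})$. By (12) and $L\ge L_s$,

$$
\Pr(y-b\in A)\ge e^{-(1+\delta/2)s^2/2\Delta}\ge L^{-(1+\delta/2)/(1+\delta)} .
$$

Since $s^2\le2\Delta\log L$, the second term in (A1) is at most $\exp(-L^c)$. Equation (C2) now gives (6).

*The range $s^2\le c_0\log L$.* Choose $n\ge\sqrt L/4$ integers $j_1<\dots<j_n$ in $(-L/2,0)$, at least $\sqrt L$ apart. Let $k_*$ be the first index with $\xi_{j_k}\le-B(s+1)$, where $B$ is a large constant. For small $c_0$, each trial succeeds with probability at least $L^{-1/4}$.

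Define $\tilde\eta$ by reversing the sign of $\xi_{j_k}$ for all $k\le k_*$, or for all $k$ if no trial succeeds. Each reversal is decided by earlier variables, so $\tilde\eta$ has the same law as $\eta$.

Outside an event of probability $O(L^{-K})$, some trial succeeds and all $|\xi_{j_k}|\le L$. From time $j_{k_*}$ on, the earlier reversals change $\eta$ and $y$ by less than $a=L^{-K-1}$. The last reversal raises $\eta$ everywhere, and it raises $y(j_{k_*})$ by at least $2s+2$ if $B$ is large.

The lower extremal solution driven by $\tilde\eta+a$ therefore lies above the upper one driven by $\eta$ at time $j_{k_*}$, and it stays above. Hence

$$
\langle F^+_{-L/2}(\eta)\rangle\le\langle F^-_{-L/2}(\eta+a)\rangle+O(L^{-K}).
$$

By (A3), $\langle G_{-L/2}\rangle=O(L^{-K})$, and (C1) gives (6).

## Appendix D: Static susceptibility

The bound $\mu'=O(\sqrt L)$ follows from (A3). To prove (7), we absorb $a$ into the field, write $F=F_{s,L}$, and let $x$ be the solution defining $F$. We call a quantity *negligible* if it is $O(e^{-Ks^2})$ for every $K$. Multiplication by powers of $s$ or $L$ preserves this property. Put $\ell=\lceil s^5\rceil$, so that the tails of $h$ beyond distance $\ell$ are negligible.

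By (A2) and Gaussian integration by parts,

$$
h_0\,\mu'_{s,L}(a)=\sum_j\langle\partial F/\partial\xi_j\rangle=\sum_j\langle\xi_jF\rangle .
$$

Term $j$ is $O(\sqrt L)\sup_{t\in[-L,0]}h(t-j)$, so the indices farther than $\ell$ from $[-L,0]$ contribute a negligible sum. Each term is also at most one, so the indices within $4\ell$ of an endpoint contribute $O(\ell)$.

For any remaining $j$, let a tilde denote quantities computed after resampling $\xi_j$ independently. Then

$$
\langle\xi_jF\rangle=\langle\xi_j(F-\tilde F)\rangle\le s^2\langle|F-\tilde F|\rangle+\text{negligible}. \tag{D1}
$$

Outside a negligible event, resampling changes $\eta$ and $y$ negligibly at times farther than $\ell$ from $j$.

We first show that, outside a negligible event, there is an integer $u\in[j-3\ell,j-2\ell]$ with $|\eta|\le s/6$ on $[u,u+s^3]$. Fix $n$ such windows at mutual distances of at least $s^4$. Outside a negligible event, the local Hölder norms of $\eta$ on them are at most $s^2$. If all the windows fail, each contains a point of $s^{-6}\mathbb Z$ where the centered field exceeds $s/7$ in modulus. Any signed sum of these $n$ values has variance at most $2nR(0)$, because $R\to0$. A union bound gives probability at most $s^{O(n)}e^{-cns^2}$, and $n$ is arbitrary.

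By settling with $W=s^2$, outside a negligible event there is a sign $\varsigma$ such that $\varsigma x\ge s/2$ on $[u+s^2+3,u+s^3]$. The solution $x$ lies in the strip by time $u$ unless $|y(-L)|>s^2$, which is a negligible event. So $x_u^\varsigma$ lies in the same well, and the two solutions contract to a negligible distance.

Summing (A4) over the possible $u$ and $\varsigma$ shows that $\langle|F-F_u^\varsigma|\rangle$ is negligible. The same holds after resampling, with the same $u$. The sign is also the same outside a negligible event, by (A3) applied to $\tanh x(u+s^3)$.

The nesting of the intervals $[F_u^-,F_u^+]$ gives

$$
|F_u^\varsigma-F_{j+\ell}^\varsigma|\le G_{j+\ell}-G_{j-3\ell},
$$

and likewise with tildes. By (A3), $\langle|F^\pm_{j+\ell}-\tilde F^\pm_{j+\ell}|\rangle$ is negligible. The triangle inequality yields

$$
\langle|F-\tilde F|\rangle\le2\langle G_{j+\ell}-G_{j-3\ell}\rangle+\text{negligible}.
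$$

Since $G_u$ is monotone in $u$ and lies in $[0,2]$, the sum over $j$ telescopes to $O(\ell)$. By (D1), $\mu'_{s,L}(a)=O(s^2\ell)=O(s^7)$, which proves (7).

To obtain (8), first replace $F_s$ by $F_{s,L}$ at both times. Put $q=\bar R(t-L)$. Since $\mu=\mu_{s,L}$ is odd and bounded by one, (7) gives $|\mu(a)|\le s^8|a|$ for all $a$.

Add independent constants $\sqrt q\,Z_1$ and $\sqrt q\,Z_2$ to the field on the two windows. By monotonicity, each addition changes the correlation by at most $\langle|\mu(\sqrt q\,Z)|\rangle\le s^8\sqrt q$. Comparison with independent fields that share one constant $\sqrt q\,Z$ bounds the resulting correlation by $\langle\mu(\sqrt q\,Z)^2\rangle\le s^8\sqrt q$. The three contributions add up to (8).

## Appendix E: Cubic response and regularity of chaotic states

This appendix uses only the definition of a chaotic state, the finite mean of $P$, and the presence of $0$ in its support.

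Since $|v|\le|s|$,

$$
C_s(0)-C_s(t)\le\langle|x_s(t)-x_s(0)|\rangle\le|t|\,\big(\langle|\dot y|\rangle+2|s|\big).
$$

Integrating over $P$ gives $R(0)-R(t)=O(|t|)$.

For $|s|\le1/2$, the equation $x(t)=y(t)+s\int_0^\infty e^{-u}\tanh x(t-u)\,du$ has a unique solution by contraction. Differentiate it along bounded perturbations of $y$. Uniformly in $y$, the first derivative of $x$ is the identity plus $O(s)$, while $x-y$ and the second and third derivatives are $O(s)$.

The third chaos kernel of a functional is a fixed multiple of its mean third derivative (Stroock's formula [20]). Hence, uniformly in the frequencies,

$$
f_{s,3}\propto\big[\langle\tanh'''y\rangle+O(s)\big]\prod_{i=1}^3(1+i\omega_i)^{-1}.
$$

Gaussian integration by parts gives $\langle\tanh'''y\rangle=\Delta^{-2}\operatorname{Cov}(y^2,\operatorname{sech}^2y)$. This is strictly negative, because one function increases with $|y|$ and the other decreases. Thus $|f_{s,3}|^2\ge c\prod_i(1+\omega_i^2)^{-1}$ for all small $|s|$.

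These units have positive mass, and all other contributions to the spectrum are nonnegative. Equation (3) therefore implies

$$
S\ge c\,S_y*S_y*S_y,\qquad S_y(\omega)=\frac{S(\omega)}{1+\omega^2}.
$$

Let $U$ be the open set of frequencies near which $S$ is essentially bounded below by a positive constant. The triple convolution of $\min(S_y,1)$ is continuous and nonzero, so $U$ is nonempty. It is symmetric, and the last inequality gives $U+U+U\subset U$. Since $U+U$ contains an interval around zero, it follows that $U=\mathbb R$. The field is therefore regular.

## References

[1] J. D. Murray et al., Nat. Neurosci. **17**, 1661 (2014).

[2] A. Bernacchia, H. Seo, D. Lee, and X.-J. Wang, Nat. Neurosci. **14**, 366 (2011).

[3] S. E. Cavanagh, J. D. Wallis, S. W. Kennerley, and L. T. Hunt, eLife **5**, e18937 (2016).

[4] M. Stern, N. Istrate, and L. Mazzucato, *A reservoir of timescales in random neural network*, arXiv:2110.09165; extended version in eLife **12**, e86552 (2023). Equation (1) is quoted from the arXiv version.

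[5] H. Sompolinsky, A. Crisanti, and H. J. Sommers, Phys. Rev. Lett. **61**, 259 (1988).

[6] M. Stern, H. Sompolinsky, and L. F. Abbott, Phys. Rev. E **90**, 062710 (2014).

[7] P. Jung and P. Hänggi, Phys. Rev. A **35**, 4464 (1987).

[8] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

[9] G. V. Vinci and M. Mattia, *Escape time in bistable neuronal populations driven by colored synaptic noise*, arXiv:2404.05391.

[10] M. Zenari, L. Taffarello, L. Mazzucato, A. Maritan, and S. Suweis, *Topological origin of the diversity of timescales in recurrent neural circuits*, arXiv:2603.04149.

[11] A. Barbier-Chebbah, O. Bénichou, R. Voituriez, and T. Guérin, *Long-term memory induced correction to Arrhenius law*, arXiv:2406.04720.

[12] P. Dutta and P. M. Horn, Rev. Mod. Phys. **53**, 497 (1981).

[13] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

[14] J. Liu, *Tail approximations of integrals of Gaussian random fields*, arXiv:1006.2837.

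[15] S. Muirhead, *A sprinkled decoupling inequality for Gaussian processes and applications*, arXiv:2302.06309.

[16] T. Lindvall and L. C. G. Rogers, Ann. Probab. **14**, 860 (1986).

[17] L. Russo, Z. Wahrsch. Verw. Gebiete **56**, 229 (1981).

[18] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).

[19] K. Joag-Dev, M. D. Perlman, and L. D. Pitt, Ann. Probab. **11**, 451 (1983).

[20] D. W. Stroock, *Homogeneous chaos revisited*, Séminaire de Probabilités XXI, Lecture Notes in Mathematics **1247** (Springer, 1987).
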